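\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{\mathrm{d}}{\to}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The central limit problem for renewal shot noise processes with arbitrary responses}
\author{Claude}
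\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study shot noise driven by a renewal process whose interarrival law has finite mean and is spread out or arithmetic. The response is any measurable random process, and it may depend on the interarrival time. Assuming only that single shots are asymptotically negligible, we obtain necessary and sufficient conditions for convergence in distribution, both with and without scaling. No monotonicity, regular variation or further moments are required. The conditions involve a deterministic corrector, which solves a nonlinear renewal equation. For a class of interarrival laws that contains all domains of attraction of index $\alpha\in(1,2]$, and under a mild restriction on the response, the corrector can be replaced by the solution of the ordinary renewal equation. The scaling limits are exactly the self-decomposable laws. Oscillating responses produce new limits, including normal limits when the interarrival law is attracted to a non-normal stable law. If the mean is infinite, every probability law is the limit of an array of negligible shots.
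\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 60F05, 60K05; Secondary 60E07, 60G55.

\tableofcontents

\section{Introduction}

Weak convergence of renewal shot noise has been studied one regime at a time. Increasing response functions are treated in \cite{Iks13}, decreasing ones in \cite{IMM14}, a boundary case in \cite{IKM16}, and random responses in \cite{IMM17a,IMM17b,Mar15}. See \cite{Iks16} for an exposition and \cite{DI20,IR20} for more general arrival times. The general results of these papers are sufficient conditions, which rest on direct Riemann integrability, monotonicity or regular variation. More is known for Poisson input: Lane \cite{Lan84} found necessary and sufficient conditions for convergence to any infinitely divisible law. Poisson shot noise is itself infinitely divisible, which is not true for general renewal input. The present paper solves the corresponding problem for renewal input with finite mean.

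Shot noise goes back to Schottky's work on vacuum tubes \cite{Sch18}. With random responses the model includes infinite-server queues, counting functions of perturbed random walks and branching processes with immigration, see \cite{Iks16}. It also includes time-dependent additive functionals of recurrent Markov chains.

The setting is as follows. Let $\xi$ be a positive random variable with law $F$ and mean $\mu$. A \emph{response} is a jointly measurable $\R^d$-valued process $X=(X(s))$ which vanishes for $s<0$ and is defined on the same probability space as $\xi$. Let $(X_k,\xi_k)$, $k\geq1$, be independent copies of $(X,\xi)$, and put $S_0:=0$ and $S_k:=\xi_1+\ldots+\xi_k$. The \emph{shot noise} with response $X$ is
\[
Y(t):=\sum_{k\geq0}X_{k+1}(t-S_k).
\]
In \cite{IMM17a} it is called a random process with immigration. We write $U:=\sum_{k\geq0}F^{*k}$ for the renewal measure.

In \cite{IMM17a}, $Y$ is split into a martingale and a shot noise with deterministic response. When both parts contribute to the limit, $X$ and $\xi$ are assumed independent, and the dependent case is left open in Section 1.2 there. We do not split $Y$. Instead we add a telescoping term to the response, chosen so that the \emph{truncated} mean of the new response vanishes at all times. The resulting shot noise behaves as if its shots arrived at Poisson times, and the conditions of Gnedenko and Kolmogorov \cite{GK54} become necessary and sufficient.

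Adding a telescoping term to obtain a martingale is Gordin's method \cite{Gor69}. It is used for stable limits of Markov chains in \cite{JKO09} and for uniformly elliptic inhomogeneous chains in \cite{DS23}. Infinitely divisible limits of martingales are studied in \cite{BE71}, and centering by a truncated first moment equation is Huber's notion of location \cite{Hub64}. The main new point is that the truncated equation is always solvable, by a contraction argument that uses only $\mu<\infty$, and that its solution also yields necessity.

For arbitrary measurable responses some assumption on $F$ beyond $\mu<\infty$ is unavoidable, as Example 2.6 in \cite{IMM14} already indicates. We assume that $F$ is spread out or arithmetic, and Proposition \ref{P:sharp} shows what happens for most other laws. For those laws our theorems do not replace the earlier results on regular responses. Convergence in function spaces is not considered.

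\section{Main results}

Except in Proposition \ref{P:sharp}, we assume that $\mu<\infty$ and that one of the following holds.
\begin{itemize}
\item $F$ is spread out, that is, some $F^{*m}$ has a nonzero absolutely continuous part. Then $\T:=\R$, and $\dd s$ is Lebesgue measure.
\item $F$ is arithmetic with span $1$. Then $\T:=\Z$, and $\dd s$ is counting measure.
\end{itemize}
Time variables range over $\T$, and $\int_0^t$ includes both endpoints. Functions of time are measurable and vanish on the negative half-line. We write $|\cdot|$ for the maximum norm on $\R^d$, and $\tau:\R^d\to\R^d$ for the map that applies $x\mapsto(-1)\vee(x\wedge1)$ to each coordinate. For a response $X$ and $t\leq\infty$, put
\[
\delta(X):=\sup_s\E[1\wedge|X(s)|],\qquad \En_t(X):=\int_0^t\E[1\wedge|X(s)|^2]\,\dd s.
\]
For a function $g$, define the response
\[
\nabla g(s):=g(s-\xi)-g(s).
\]
Its shot noise telescopes to $-g(t)$. Hence
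\begin{equation}\label{eq:tel}
Y(t)-g(t)\ \text{ is the shot noise with response }\ X+\nabla g.
\end{equation}

\begin{Prop}\label{P:corr}
There is a $\delta_0>0$, depending only on $F$, with the following property. If $\delta(X)\leq\delta_0$, then there is exactly one function $r$ with $\sup|r|\leq2\delta_0$ such that $G:=U*r$ solves
\begin{equation}\label{eq:corr}
\E\,\tau\big(X(s)+G(s-\xi)-G(s)\big)=0,\qquad s\geq0.
\end{equation}
It is the uniform limit of the iterates
\[
r_0:=0,\qquad r_{j+1}:=\E[\tau(X+\nabla(U*r_j))-\nabla(U*r_j)],
\]
and $\sup|r|\leq2\delta(X)$. If $X(s)\to0$ in probability as $s\to\infty$, then $r(s)\to0$.
\end{Prop}

We call $G$ the \emph{corrector} of $X$. Without the truncation, \eqref{eq:corr} would be the renewal equation for $\E Y$. The first iterate is the truncated mean $r_1=\E\tau(X)$.

The general criteria below need no further assumptions. Their explicit versions use two conditions.
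\begin{itemize}
\item[(F)] $\limsup_{y\to\infty}\,y\,\E[\xi\ind_{\{\xi>y\}}]\big/\E[\xi^2\ind_{\{\xi\leq y\}}]<\infty$.
\item[(Ind)] For each $s$, $X(s)$ is independent of $\xi$. In the arithmetic case, the law of $\xi_1-\xi_2$ also has span $1$.
\end{itemize}
For non-degenerate $\xi$, condition (F) says that $\xi-\mu$ belongs to the centered Feller class, see \cite{MM09}. It holds in the domain of attraction of every stable law of index $\alpha\in(1,2]$, in particular if $\Var\xi<\infty$.

\subsection{Limit theorems without scaling}

The first result is an analogue of the three-series theorem.

\begin{Theorem}\label{T:noscale}
Let $X(s)\to0$ in probability as $s\to\infty$. Choose $M$ with $\delta(X\ind_{[M,\infty)})\leq\delta_0$, and let $G$ be the corrector of $X\ind_{[M,\infty)}$. The following are equivalent.
\begin{itemize}
\item[(a)] For some function $b$, $Y(t)-b(t)$ converges in distribution as $t\to\infty$.
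\item[(b)] $\En_\infty(X+\nabla G)<\infty$.
\end{itemize}
If they hold, one may take $b=G$. Under {\rm(F)} and {\rm(Ind)} they are also equivalent to the following condition, where $h(s):=\E\tau(X(s))$, and one may take $b=U*h$.
\begin{itemize}
\item[(c)] $\displaystyle\En_\infty(X)<\infty\quad$ and $\quad\displaystyle\int_0^\infty\E\Big[1\wedge\Big|\int_{(s-\xi,\,s]}h(y)\,\dd y\Big|^2\Big]\dd s<\infty$.
\end{itemize}
\end{Theorem}

\begin{Rem}
Let $F$ be spread out and let $X=h$ be deterministic and locally bounded, with $h(s)\to0$. If $\Var\xi<\infty$, then (c) says exactly that $h$ is square integrable, whatever the sign changes of $h$. If $h$ is eventually decreasing, then (c) reduces to $\int_0^\infty\E[1\wedge(\xi h(s))^2]\,\dd s<\infty$. In case (C3) of \cite[Theorem 2.4]{IMM14} this is the integrability condition imposed there, which its authors expected to be close to optimal.
\end{Rem}

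\subsection{Limit theorems with scaling}

It is convenient to absorb the normalization into the response. For each $n$, let $X_n$ now denote a response, $Y_n$ its shot noise and $t_n\geq0$ a time. We call the array $(X_n,t_n)$ \emph{infinitesimal} if
\begin{equation}\label{eq:inf}
\lim_{n\to\infty}\,\sup_{s\leq t_n}\Prob\{|X_n(s)|>\eps\}=0\quad\text{for all }\eps>0.
\end{equation}
The basic example is $X_n=X/a(t_n)$. Finite-dimensional distributions are included: for $0<u_1<\ldots<u_d$, the vector $(Y(u_jt)/a(t))_{j\leq d}$ is the value at time $u_dt$ of the shot noise with response $(X(s-(u_d-u_j)t)/a(t))_{j\leq d}$.

We may set $X_n(s):=0$ for $s>t_n$. Then $\delta(X_n)\to0$, so $X_n$ has a corrector $G_n$ for large $n$. Put
\begin{equation}\label{eq:nu}
D_n:=X_n+\nabla G_n,\qquad \nu_n(\cdot):=\frac1\mu\int_0^{t_n}\Prob\{D_n(s)\in\cdot\}\,\dd s.
\end{equation}
Let $\Pi_n$ have the compound Poisson law with characteristic function $\exp\int(e^{\ii\theta\cdot x}-1)\nu_n(\dd x)$. Our main result is the following.

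\begin{Theorem}\label{T:main}
Let $(X_n,t_n)$ be infinitesimal, let $b_n\in\R^d$, and let $Z$ be a random vector. The following are equivalent.
\begin{itemize}
\item[(a)] $Y_n(t_n)-b_n\dto Z$.
\item[(b)] $\Pi_n+G_n(t_n)-b_n\dto Z$.
\item[(c)] $Z$ is infinitely divisible, with characteristic function
\[
\exp\Big(\ii\theta\cdot\gamma-\tfrac12\theta\cdot\Sigma\theta+\int\big(e^{\ii\theta\cdot x}-1-\ii\theta\cdot\tau(x)\big)\nu(\dd x)\Big)
\]
say, and
\begin{itemize}
\item[(i)] $\int f\,\dd\nu_n\to\int f\,\dd\nu$ for all bounded continuous $f$ that vanish near $0$;
\item[(ii)] $\int\tau\tau^{\top}\dd\nu_n\to\Sigma+\int\tau\tau^{\top}\dd\nu$;
\item[(iii)] $G_n(t_n)-b_n+\int\tau\,\dd\nu_n\to\gamma$.
\end{itemize}
\end{itemize}
\end{Theorem}

The integral in (iii) vanishes by \eqref{eq:corr}. It is displayed because it need not vanish in the next theorem, where all quantities are given by explicit formulas.

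\begin{Theorem}\label{T:lin}
Assume {\rm(F)}. Let $(X_n,t_n)$ be infinitesimal, and suppose that $\sup_n\En_{t_n}(X_n)<\infty$ or that every $X_n$ satisfies {\rm(Ind)}. Then Theorem \ref{T:main} remains true when $G_n$ is replaced, there and in \eqref{eq:nu}, by
\[
m_n(s):=\int_{[0,\,s]}\E\tau(X_n(s-y))\,U(\dd y).
\]
\end{Theorem}

In the first alternative, the dependence between $X_n$ and $\xi$ is arbitrary. For finite variance, asymptotic normality can be checked without computing any corrector.

\begin{Cor}\label{C:clt}
Let $\Var\xi<\infty$. Let $X$ be a real response such that $\E X(s)^2$ is locally bounded, and put $a(t)^2:=\int_0^t\E X(s)^2\,\dd s$. Suppose that $\sup_{s\leq t}\E X(s)^2=o(a(t)^2)$ and, for all $\eps>0$,
\[
\int_0^t\E\big[X(s)^2\ind_{\{|X(s)|>\eps a(t)\}}\big]\dd s=o(a(t)^2).
\]
If $\liminf_{t\to\infty}\Var Y(t)/a(t)^2>0$, which is automatic under {\rm(Ind)}, then $(Y(t)-\E Y(t))/\sqrt{\Var Y(t)}$ is asymptotically standard normal.
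\end{Cor}

In particular, if $F$ is spread out with finite variance, the central limit theorem holds for every bounded measurable response function that is not square integrable.

\begin{Exa}\label{E:chirp}
Let $F$ be spread out with $\Prob\{\xi>y\}\sim y^{-\alpha}$, $1<\alpha<2$, and let $X(s)=\cos(s^\beta)$ for $s\geq0$, where $0<\beta<1$. Put
\[
\ell(t):=t^{1/\alpha}\wedge t^{1-\beta},\qquad a(t):=t^{1/2}\ell(t)^{1-\alpha/2}.
\]
Then $(Y(t)-\E Y(t))/a(t)$ converges in distribution to a non-degenerate law. This law is
\begin{itemize}
\item symmetric $\alpha$-stable if $\beta<1-1/\alpha$;
\item infinitely divisible, with no normal component and a L\'evy measure of bounded support, if $\beta=1-1/\alpha$;
\item normal if $\beta>1-1/\alpha$.
\end{itemize}
The limits are identified in Section \ref{S:ex}. A similar trichotomy is known for superpositions of many renewal processes \cite{GK03}. Here a single renewal process produces it.
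\end{Exa}

\begin{Exa}
Let $(M_j)_{j\geq0}$ be an irreducible, aperiodic, positive recurrent Markov chain on a countable set, started at a fixed state. Let $f_{n,j}$, $0\leq j\leq n$, be functions with $\max_j|f_{n,j}(x)|\to0$ for each state $x$. Let $\xi$ be the first return time to the initial state, and put
\[
X_n(s):=\sum_{j=0}^{(\xi-1)\wedge s}f_{n,n-s+j}(M_j),\qquad 0\leq s\leq n.
\]
This array is infinitesimal and $Y_n(n)=\sum_{j=0}^nf_{n,j}(M_j)$. Thus Theorem \ref{T:main} solves the central limit problem for such sums, with no assumption on moments or mixing rates.
\end{Exa}

\subsection{Properties of the limit laws}

For a fixed response, the scaling limits form L\'evy's class $L$.

\begin{Theorem}\label{T:L}
A law on $\R$ is self-decomposable if and only if it is the limit law, as $t\to\infty$, of $(Y(t)-b(t))/a(t)$ for some real response $X$ and functions $b$ and $a$ such that $a(t)\to\infty$ and $\sup_{s\leq t}\Prob\{|X(s)|>\eps a(t)\}\to0$ for all $\eps>0$.
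\end{Theorem}

The infinite divisibility in Theorem \ref{T:main} is lost completely in the following two cases. We write $\phi(\omega):=\E e^{\ii\omega\xi}$.

\begin{Prop}\label{P:sharp}
Suppose that $\mu=\infty$, or that $F$ is non-arithmetic and $\limsup_{\omega\to\infty}|\phi(\omega)|=1$. Then every probability law on $\R$ is the limit law of $Y_n(t_n)$ for some infinitesimal array $(X_n,t_n)$.
\end{Prop}

The only laws covered neither by Theorem \ref{T:main} (after a change of time unit) nor by Proposition \ref{P:sharp} are those with finite mean which satisfy Cram\'er's condition and have only singular convolution powers.

\section{Preliminaries}

The letter $C$ denotes finite constants that may change from line to line. They do not depend on $n$, $s$ or $t$.

\subsection{The renewal measure}

Put $If(s):=\int_0^sf(y)\,\dd y$, and let $\bar F$ be the measure $\Prob\{\xi>y\}\,\dd y$ on $\T\cap[0,\infty)$. Let $\iota:=1$ if $\T=\R$ and $\iota:=0$ if $\T=\Z$. The next lemma is a known form of Stone's decomposition \cite{Sto66,Sgi02}. We include the short proof.

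\begin{Lemma}\label{L:W}
There is a finite signed measure $W$ on $\T\cap[0,\infty)$ with total mass $1/\mu$ such that, for all locally bounded $f$,
\begin{equation}\label{eq:W}
U*f=\iota\,W*f+W*If\qquad\text{and}\qquad If=\bar F*U*f.
\end{equation}
\end{Lemma}

\begin{proof}
The second identity follows by taking transforms. If $\T=\Z$, the generating function of $\bar F$ is $(1-\E z^\xi)/(1-z)$. It equals $\mu$ at $z=1$ and has no zero in the closed unit disc. By Wiener's lemma, $\bar F$ has a summable convolution inverse $W$.

If $\T=\R$, consider the element $V:=F^{*0}-F+\bar F$ of the Banach algebra of finite complex measures on $[0,\infty)$. Its Laplace transform $(1-\E e^{-z\xi})(1+1/z)$ equals $\mu$ at $z=0$ and has no zero with $\re z\geq0$. A character of the algebra either evaluates the Laplace transform at such a point or vanishes on $L^1$. In the latter case its value at $F$ has modulus less than $1$, because the singular part of some $F^{*m}$ has mass less than $1$. So no character vanishes at $V$, and $V$ has an inverse $W$. The transform of $U$ is that of $W$ multiplied by $1+1/z$, which is \eqref{eq:W}.
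\end{proof}

Let $\|\cdot\|_p$ be the $L^p$-norm on a given interval $[0,t]$, where $\|\cdot\|_\infty$ is the supremum norm, and put $C_0:=2|W|([0,\infty))$. For $y\geq0$ and $p\in\{1,2,\infty\}$, \eqref{eq:W} gives
\begin{align}
\|(U*f)(\cdot-y)-U*f\|_p&\leq C_0(1+y)\|f\|_p,\label{eq:shift}\\
\|U*f\|_\infty&\leq C_0(\|f\|_\infty+\|f\|_1).\label{eq:bdd}
\end{align}
For bounded $f$ it also gives, by Fatou's lemma,
\begin{equation}\label{eq:limsup}
\limsup_{s\to\infty}\sup_{0\leq z\leq y}|U*f(s-z)-U*f(s)|\leq C_0(1+y)\limsup_{s\to\infty}|f(s)|.
\end{equation}
We call a sequence of functions $f_n$ on $[0,t_n]$ \emph{diffuse} if $\|f_n\|_\infty\to0$ and $\sup_n\|f_n\|_1<\infty$.

\begin{Lemma}\label{L:diff}
Let $(f_n)$ be diffuse, $K_n:=U*f_n$ and $v_n(s):=\E|\nabla K_n(s)|^2$. Then $\|K_n-\mu^{-1}If_n\|_\infty\to0$ and $\|U*v_n\|_\infty\to0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:W} and dominated convergence,
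\[
\|K_n-\mu^{-1}If_n\|_\infty\leq C_0\|f_n\|_\infty+\int\big(y\|f_n\|_\infty\wedge\|f_n\|_1\big)|W|(\dd y)\to0.
\]
By \eqref{eq:shift} and \eqref{eq:bdd}, $|\nabla K_n(s)|\leq\eta_n:=C\wedge C_0(1+\xi)\|f_n\|_\infty$. Hence $\|v_n\|_\infty\leq\E\eta_n^2\to0$. Using \eqref{eq:shift} with $p=1$, we also get $\|v_n\|_1\leq C_0\E[\eta_n(1+\xi)]\,\|f_n\|_1\to0$. Now apply \eqref{eq:bdd} to $v_n$.
\end{proof}

\subsection{Construction of the corrector}

\begin{proof}[Proof of Proposition \ref{P:corr}]
The coordinates can be treated separately, so let $d=1$. Put $Tr:=\E[\tau(X+\nabla(U*r))-\nabla(U*r)]$. Since $\E\nabla(U*r)=-r$, equation \eqref{eq:corr} is equivalent to $r=Tr$.

The map $y\mapsto\tau(x+y)-y$ is $1$-Lipschitz. If $|x|\leq1/2$, it is constant on $[-1/2,1/2]$. Define
\[
A_0:=\{2\delta_0C_0(1+\xi)>1/2\},\qquad A(s):=A_0\cup\{|X(s)|>1/2\}.
\]
If $r$ and $r'$ are bounded by $2\delta_0$, then \eqref{eq:shift} yields
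\[
|Tr(s)-Tr'(s)|\leq\E\big[|\nabla(U*(r-r'))(s)|\ind_{A(s)}\big]\leq C_0\E[(1+\xi)\ind_{A(s)}]\sup|r-r'|.
\]
We have $\Prob\{|X(s)|>1/2\}\leq2\delta_0$, and $\xi$ is integrable. So we can choose $\delta_0$, depending only on $F$, such that $C_0\E[(1+\xi)\ind_{A(s)}]\leq1/2$ for all $s$. Since $\sup|T0|\leq\delta(X)$, the map $T$ is a contraction of the ball of radius $2\delta_0$. Its fixed point satisfies $\sup|r|\leq2\delta(X)$.

Now let $X(s)\to0$ in probability, and put $L:=\limsup_{s\to\infty}|r(s)|$. Taking $r'=0$ above gives $|r(s)|\leq|\E\tau(X(s))|+\E[|\nabla G(s)|\ind_{A(s)}]$. By \eqref{eq:shift}, \eqref{eq:limsup} and Fatou's lemma, $L\leq C_0\E[(1+\xi)\ind_{A_0}]L\leq L/2$. Hence $L=0$.
\end{proof}

By \eqref{eq:shift},
\begin{equation}\label{eq:Dsmall}
|\nabla G(s)|\leq2C_0\delta(X)(1+\xi)\qquad\text{and}\qquad\delta(X+\nabla G)\leq C\delta(X).
\end{equation}

\subsection{Approximation by compound Poisson laws}

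\begin{Prop}\label{P:pois}
Let $V_n$ be real responses such that the functions $c_n(s):=\E e^{\ii V_n(s)}-1$, $s\in[0,t_n]$, form a diffuse sequence. Let $\chi_n(s)$ be the value at $1$ of the characteristic function of the shot noise with response $V_n$ at time $s$. Then
\[
\lim_{n\to\infty}\,\sup_{s\leq t_n}\big|\chi_n(s)-\exp(\mu^{-1}Ic_n(s))\big|=0.
\]
\end{Prop}

\begin{proof}
We drop the index $n$. Put $K:=U*c$ and $v:=\E|\nabla K|^2$. Then $\re K\leq0$ and $\E\nabla K=-c$. Fix $s$, let $H_k$ be the sum of the first $k$ terms of the shot noise at time $s$, and put $R_k:=\exp(\ii H_k+K(s-S_k))$. Then $|R_k|\leq1$, $R_0=e^{K(s)}$ and $\E R_k\to\chi(s)$. Conditioning on the first $k$ shots and interarrival times gives
\[
\E[R_{k+1}-R_k]=\E[e^{\ii H_k}\rho(s-S_k)],\qquad\rho(u):=\E[e^{\ii V(u)+K(u-\xi)}]-e^{K(u)}.
\]
Since $c(u)=-\E\nabla K(u)$, we can write
\begin{align*}
\rho(u)={}&\E\big[(e^{\ii V(u)}-1)(e^{K(u-\xi)}-e^{K(u)})\big]\\
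&+\E\big[e^{K(u-\xi)}-e^{K(u)}-e^{K(u)}\nabla K(u)\big].
\end{align*}
On the left half-plane the derivatives of the exponential function are bounded by $1$. Moreover, $\E|e^{\ii V(u)}-1|^2=-2\re c(u)$. Therefore $|\rho|\leq(2|c|v)^{1/2}+v/2$. Summing over $k$ and using the Cauchy--Schwarz inequality, we obtain
\[
|\chi-e^K|\leq U*|\rho|\leq\big(2\,(U*|c|)(U*v)\big)^{1/2}+\tfrac12U*v.
\]
The claim follows from \eqref{eq:bdd} and Lemma \ref{L:diff}.
\end{proof}

For an $\R^d$-valued response $D$, put $c(s,\theta):=\E e^{\ii\theta\cdot D(s)}-1$. For bounded $\theta$ we have $|e^{\ii\theta\cdot x}-1-\ii\theta\cdot\tau(x)|\leq C(1\wedge|x|^2)$. Hence, if $(D_n,t_n)$ is infinitesimal and
\begin{equation}\label{eq:adm}
\sup_n\Big(\En_{t_n}(D_n)+\int_0^{t_n}|\E\tau(D_n(s))|\,\dd s\Big)<\infty,
\end{equation}
then Proposition \ref{P:pois} applies to $V_n=\theta_n\cdot D_n$ for every bounded sequence $(\theta_n)$. Its conclusion for $\theta\cdot D_n$ is then locally uniform in $\theta$.

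In the opposite direction, the average of $1-\cos(\theta\cdot x)$ over the cube $|\theta|\leq\eps$ is at least a positive constant times $1\wedge|x|^2$. So there is a $\kappa_\eps>0$ such that, for all $D$ and $t$,
\begin{equation}\label{eq:avg}
\inf_{|\theta|\leq\eps}\Big|\exp\Big(\frac1\mu\int_0^tc(s,\theta)\,\dd s\Big)\Big|\leq\exp(-\kappa_\eps\En_t(D)).
\end{equation}

Finally, let $\chi(t,\theta)$ be the characteristic function of the shot noise with response $D$ at time $t$, so that $\chi(t,\theta)=1$ for $t<0$. For $0\leq s\leq t$, let $Y_{s,t}$ be the shot noise with response $D\ind_{(s,t]}$ at time $t$. Let $B_{s,t}:=S_k-(t-s)$, where $k$ is the first index with $S_k\geq t-s$. The strong Markov property gives
\begin{equation}\label{eq:restart}
\chi(t,\theta)=\E\big[e^{\ii\theta\cdot Y_{s,t}}\chi(s-B_{s,t},\theta)\big].
\end{equation}
The family $(B_{s,t})$ is tight, since $\Prob\{B_{s,t}>y\}\leq U([0,1])\sum_{j\geq0}\Prob\{\xi>y+j\}$.

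\subsection{Comparison of correctors}

The next lemma depends on Lemma \ref{L:chain} in the Appendix.

\begin{Lemma}\label{L:comp}
Assume {\rm(F)}. There are $\delta_1\in(0,\delta_0]$ and $C$, depending only on $F$, such that the following holds. Let $X$ be a real response with $\delta(X)\leq\delta_1$ and corrector $G=U*r$. Put $h:=\E\tau(X)$ and $m:=U*h$. Then, for all finite $t$ and all $g,g'\in\{G,m,Ih\}$,
\begin{align}
\int_0^t\big|\E[\tau(X+\nabla g)-\tau(X)-\nabla g]\big|\,\dd s&\leq C\big(1+\En_t(X)+\En_t(\nabla g)\big),\label{eq:comp1}\\
\En_t(\nabla g)&\leq C\big(1+\En_t(X)+\En_t(\nabla g')\big).\label{eq:comp2}
\end{align}
The integrand in \eqref{eq:comp1} equals $|r-h|$ for $g=G$, and $|\E\tau(X+\nabla m)|$ for $g=m$.
\end{Lemma}

\begin{proof}
The last statement follows from \eqref{eq:corr}, $\E\nabla G=-r$ and $\E\nabla m=-h$. By \eqref{eq:shift}, all three functions satisfy the hypothesis of Lemma \ref{L:chain} if $\delta_1$ is small. That lemma and the inequality
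\[
|\tau(x+y)-\tau(x)-y|\leq|y|\ind_{\{|y|>1/2\}}+\ind_{\{|x|>1/2\}}
\]
prove \eqref{eq:comp1}.

Next we compare $G$ and $m$. We have $G-m=U*(r-h)$ and $\sup|r-h|\leq3\delta_1$. Using \eqref{eq:shift} with $p=\infty$ and $p=1$, we get
\[
\En_t(\nabla G-\nabla m)\leq C_0\E\big[(1+\xi)\big(1\wedge3\delta_1C_0(1+\xi)\big)\big]\,\|r-h\|_1.
\]
The expectation tends to $0$ with $\delta_1$. By \eqref{eq:comp1}, the right-hand side is therefore at most $\frac14(1+\En_t(X)+\En_t(\nabla G))$ for small $\delta_1$. All these quantities are finite, and $\En_t(V+V')\leq2\En_t(V)+2\En_t(V')$. This gives \eqref{eq:comp2} for $G$ and $m$, in both orders.

To compare $m$ and $Ih$, let $\Psi(x):=x^2$ for $|x|\leq1$ and $\Psi(x):=2|x|-1$ otherwise. Put $\mathcal H_t(V):=\int_0^t\E\Psi(V(s))\,\dd s$. By Lemma \ref{L:chain},
\[
\En_t(\nabla g)\leq\mathcal H_t(\nabla g)\leq C(1+\En_t(\nabla g)),\qquad g\in\{m,Ih\}.
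\]
The function $\Psi$ is even and convex, and $\Psi(\lambda x)\leq\lambda^2\Psi(x)$ for $\lambda\geq1$. By Jensen's inequality, convolving a function $g$ with a fixed finite signed measure on $[0,\infty)$ increases $\mathcal H_t(\nabla g)$ at most by a constant factor. Also, $\mathcal H_t(\nabla h)\leq4\|h\|_2^2\leq4\En_t(X)$. The identities $m=\iota W*h+W*Ih$ and $Ih=\bar F*m$ now give \eqref{eq:comp2} for $m$ and $Ih$, in both orders. The remaining pair follows by combining the two comparisons.
\end{proof}

\section{Proof of the limit theorem without scaling}

\begin{proof}[Proof of Theorem \ref{T:noscale}]
Put $D:=X+\nabla G$. Then $\E\tau(D(s))=0$ for $s\geq M$. By Proposition \ref{P:corr} and \eqref{eq:limsup}, $D(s)\to0$ in probability. By \eqref{eq:tel}, the characteristic function $\chi(t,\theta)$ associated with $D$ is that of $Y(t)-G(t)$.

{\sc Step 1.} Conditioning on the first shot shows that $\chi(\cdot,\theta)-1=U*q$, where
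\[
q(s):=\E\big[(e^{\ii\theta\cdot D(s)}-1)\chi(s-\xi,\theta)\big].
\]
We have $|q|\leq2$, and $q(s)\to0$ locally uniformly in $\theta$. As in \eqref{eq:limsup}, it follows that $\chi(s-y,\theta)-\chi(s,\theta)\to0$ as $s\to\infty$, locally uniformly in $y\geq0$ and $\theta$.

Now let $t_n\geq s_n\to\infty$ be such that $\En_{t_n}(D)-\En_{s_n}(D)$ is bounded. The array $D\ind_{(s_n,t_n]}$ is infinitesimal and satisfies \eqref{eq:adm}. Formula \eqref{eq:restart}, the tightness of $(B_{s,t})$ and Proposition \ref{P:pois} yield
\begin{equation}\label{eq:tail}
\chi(t_n,\theta)=\chi(s_n,\theta)\exp\Big(\frac1\mu\int_{(s_n,t_n]}c(s,\theta)\,\dd s\Big)+o(1),
\end{equation}
locally uniformly in $\theta$.

{\sc Step 2.} If (b) holds, the integral in \eqref{eq:tail} tends to $0$ locally uniformly for all $t_n\geq s_n\to\infty$. Hence $\chi(t,\cdot)$ converges locally uniformly. The limit is continuous, so $Y(t)-G(t)$ converges in distribution.

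If (a) holds, there is an $\eps>0$ such that $|\chi(t,\theta)|\geq1/2$ for $|\theta|\leq\eps$ and large $t$. Suppose that (b) fails. Given $L>0$ and $s_n\to\infty$, choose $t_n$ with $\En_{t_n}(D)-\En_{s_n}(D)\in[L,L+1]$. Then \eqref{eq:tail} and \eqref{eq:avg} give $1/2\leq e^{-\kappa_\eps L}$, which is false for large $L$.

{\sc Step 3.} Assume (F) and (Ind). Both (b) and (c) can be checked coordinatewise, so let $d=1$. Since (a) does not involve $M$, we may increase $M$ so that Lemma \ref{L:comp} applies to $X':=X\ind_{[M,\infty)}$. Put $h':=h\ind_{[M,\infty)}$.

By Lemma \ref{L:sym}, (b) is equivalent to $\En_\infty(X')+\En_\infty(\nabla G)<\infty$. By \eqref{eq:comp2}, this is equivalent to $\En_\infty(X')+\En_\infty(\nabla Ih')<\infty$. Now $\nabla Ih(s)=-\int_{(s-\xi,s]}h(y)\,\dd y$ differs from $\nabla Ih'(s)$ only if $\xi>s-M$, and $\int_0^\infty\Prob\{\xi>s-M\}\,\dd s<\infty$. So (b) and (c) are equivalent.

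If they hold, then $r-h$ is bounded, tends to $0$, and is integrable by \eqref{eq:comp1}. By \eqref{eq:W}, $G(t)-U*h(t)=U*(r-h)(t)$ has a finite limit.
\end{proof}

\section{Proofs of the limit theorems with scaling}

\subsection{Proof of Theorem \ref{T:main}}

Let $c_n$ and $\chi_n$ be associated with $D_n$. By \eqref{eq:tel}, $\chi_n(s,\cdot)$ is the characteristic function of $Y_n(s)-G_n(s)$. The characteristic function of $\Pi_n$ is $\exp(\mu^{-1}Ic_n(t_n,\cdot))$. By \eqref{eq:Dsmall}, $\delta(D_n)\to0$.

{\sc Step 1.} We show that each of (a) and (b) implies
\begin{equation}\label{eq:energy}
\sup_n\En_{t_n}(D_n)<\infty.
\end{equation}
In either case there is an $\eps>0$ such that, for large $n$, the characteristic functions of the convergent sequence have modulus at least $1/2$ on the cube $|\theta|\leq\eps$. Under (b), \eqref{eq:energy} follows at once from \eqref{eq:avg}.

Assume (a), and suppose that $\En_{t_n}(D_n)\to\infty$ along a subsequence, to which we pass. Fix $L>0$ and choose $s_n\leq t_n$ with $\En_{s_n}(D_n)\in[L,L+1]$. By \eqref{eq:corr}, the array $(D_n,s_n)$ satisfies \eqref{eq:adm}. Write $B_n:=B_{s_n,t_n}$. By \eqref{eq:restart} and Proposition \ref{P:pois}, uniformly in $|\theta|\leq\eps$,
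\begin{align*}
|\chi_n(t_n,\theta)|\leq\E|\chi_n(s_n-B_n,\theta)|&=\E\big|\exp(\mu^{-1}Ic_n(s_n-B_n,\theta))\big|+o(1)\\
&=\big|\exp(\mu^{-1}Ic_n(s_n,\theta))\big|+o(1).
\end{align*}
The last equality holds because $(B_n)$ is tight and $\sup_s|c_n(s,\theta)|\to0$. Now \eqref{eq:avg} gives $1/2\leq e^{-\kappa_\eps L}$, which is false for large $L$.

{\sc Step 2.} If \eqref{eq:energy} holds, then so does \eqref{eq:adm}. Proposition \ref{P:pois} gives, for every $\theta$,
\begin{equation}\label{eq:unif}
\sup_{s\leq t_n}\Big|\E e^{\ii\theta\cdot Y_n(s)}-\exp\big(\ii\theta\cdot G_n(s)+\mu^{-1}Ic_n(s,\theta)\big)\Big|\to0.
\end{equation}
Taking $s=t_n$ and using L\'evy's continuity theorem, we see that (a) and (b) are equivalent.

Relative to $\tau$, the vector in (b) has drift $G_n(t_n)-b_n+\int\tau\,\dd\nu_n$, no normal component and L\'evy measure $\nu_n$. Weak limits of infinitely divisible laws are infinitely divisible. Conditions (i)--(iii) are the classical criterion for convergence of such laws, see \cite[Theorem VII.2.9]{JS03}. So (b) and (c) are equivalent. \qed

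\subsection{Proofs of Theorem \ref{T:lin} and Corollary \ref{C:clt}}

\begin{proof}[Proof of Theorem \ref{T:lin}]
Put $D_n^\circ:=X_n+\nabla m_n$. This array is infinitesimal by \eqref{eq:shift}. Denote the modified statements by (b$^\circ$) and (c$^\circ$). They are equivalent for the same reason as (b) and (c).

If (a) holds, then $\En_{t_n}(D_n)$ is bounded by \eqref{eq:energy}. If (b$^\circ$) holds, then $\En_{t_n}(D_n^\circ)$ is bounded by \eqref{eq:avg}. In both cases $\En_{t_n}(X_n)$ is bounded, either by assumption or by Lemma \ref{L:sym}. Applying \eqref{eq:comp2} to each coordinate shows that $\En_{t_n}(\nabla m_n)$ is bounded. By \eqref{eq:comp1}, $D_n^\circ$ then satisfies \eqref{eq:adm}. Hence \eqref{eq:unif} holds with $m_n$ and $D_n^\circ$ in place of $G_n$ and $D_n$, and (a) and (b$^\circ$) are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:clt}]
Write $a=a(t)$ and $m:=\E Y=U*\E X$. The response $V_t:=(X+\nabla m)/a$ has mean zero at each time. By \eqref{eq:shift}, $\sup_{s\leq t}|\nabla m(s)|\leq o(a)(1+\xi)$ and, for $y\geq0$,
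\[
\int_0^t\E\big[|\nabla m(s)|^2\ind_{\{\xi>y\}}\big]\dd s\leq C_0^2a^2\,\E\big[(1+\xi)^2\ind_{\{\xi>y\}}\big].
\]
Thus $\nabla m$ satisfies the same Lindeberg condition as $X$, and therefore so does $X+\nabla m$. Moreover, the functions $v_t:=\E V_t^2$ on $[0,t]$ are diffuse. By Taylor's formula, the functions $c_t:=\E e^{\ii\theta V_t}-1$ are diffuse and $Ic_t(t)=-\frac12\theta^2Iv_t(t)+o(1)$.

The terms of the shot noise with response $V_t$ are martingale differences. By Lemma \ref{L:diff},
\[
\Var Y(t)/a^2=U*v_t(t)=\mu^{-1}Iv_t(t)+o(1).
\]
Proposition \ref{P:pois} now gives the central limit theorem.

Under (Ind), apply Lemma \ref{L:sym} to $\lambda X/a$ and $\lambda m/a$. By the Lindeberg condition, $\En_t(\lambda X/a)\to\lambda^2$. Hence $\lambda^2\leq C(1+\lambda^2Iv_t(t))+o(1)$. The choice $\lambda^2=2C$ shows that $\liminf Iv_t(t)>0$.
\end{proof}

\subsection{Proof of the assertions in Example \ref{E:chirp}}\label{S:ex}

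Write $h(s):=\cos(s^\beta)$, $\ell=\ell(t)$, $a=a(t)$ and $D:=h+\nabla(U*h)$. Then $\E D(s)=0$, and $Y-\E Y$ is the shot noise with response $D$. The second mean value theorem gives $|Ih(s)|\leq Cs^{1-\beta}$. By \eqref{eq:W}, for $s\leq t$,
\begin{equation}\label{eq:chirp}
|D(s)-\mu^{-1}\nabla Ih(s)|\leq C+C\int\big(z\wedge\xi\wedge t^{1-\beta}\big)|W|(\dd z).
\end{equation}
In particular, $|D(s)|\leq C(1+\xi\wedge t^{1-\beta})$.

Let $\kappa:=\lim\ell\,t^{\beta-1}$. It equals $0$ if $\beta<1-1/\alpha$ and $1$ otherwise. Put
\[
J(u,y,\vartheta):=-\frac1\mu\int_0^y\cos(\vartheta-\kappa\beta u^{\beta-1}z)\,\dd z.
\]
Substitute $s=ut$ and $\xi=y\ell$. The right-hand side of \eqref{eq:chirp} is then $o(\ell)$. A Taylor expansion of $(s-z\ell)^\beta$, whose remainder is $O(t^{-\beta})$, gives
\[
D(s)/\ell=J(u,y,s^\beta)+o(1)
\]
uniformly for $(u,y)$ in compact subsets of $(0,1]\times(0,\infty)$. Under Lebesgue measure on $(0,1)$, the pair $(u,(ut)^\beta\bmod2\pi)$ is asymptotically uniform. Also, $\ell^\alpha\Prob\{\xi/\ell\in\dd y\}\to\alpha y^{-\alpha-1}\dd y$ vaguely on $(0,\infty)$. Let $\lambda$ be the image under $J$ of the measure
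\[
\mu^{-1}\dd u\times\alpha y^{-\alpha-1}\dd y\times(2\pi)^{-1}\dd\vartheta\qquad\text{on }(0,1)\times(0,\infty)\times(0,2\pi).
\]

Put $\psi(x):=e^{\ii\theta x}-1-\ii\theta x$ and $\rho:=\ell/a$, so that $t=\ell^\alpha\rho^{-2}$. For $c_t:=\E e^{\ii\theta D/a}-1=\E\psi(D/a)$ we have
\[
Ic_t(t)=\int_0^1\ell^\alpha\,\E\big[\rho^{-2}\psi(\rho D(ut)/\ell)\big]\dd u.
\]
If $\beta\leq1-1/\alpha$, then $\rho=1$. Otherwise $\rho\to0$ and $\ell=t^{1-\beta}$. In both cases the expression in brackets is bounded in modulus by $C(x\wedge x^2)$ with $x:=(1+\xi)/\ell$. By Karamata's theorem, $\|c_t\|_1$ is bounded, and the region where $u<\eps$ or $\xi/\ell\notin[\eps,1/\eps]$ contributes asymptotically at most $C(\eps^{2-\alpha}+\eps^{\alpha-1})$. So $(c_t)$ is diffuse, and
\[
\mu^{-1}Ic_t(t)\to
\begin{cases}
\int\psi\,\dd\lambda&\text{if }\beta\leq1-1/\alpha,\\
-\frac12\theta^2\int x^2\lambda(\dd x)&\text{if }\beta>1-1/\alpha.
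\end{cases}
\]
Proposition \ref{P:pois} gives the convergence. If $\kappa=0$, then $J=-\mu^{-1}y\cos\vartheta$, and $\lambda$ is a symmetric $\alpha$-stable L\'evy measure. If $\kappa=1$, then $|J|\leq\mu^{-1}(y\wedge2/\beta)$, so $\lambda$ has bounded support and $0<\int x^2\lambda(\dd x)<\infty$. \qed

\subsection{Proofs of Theorem \ref{T:L} and Proposition \ref{P:sharp}}

\begin{proof}[Proof of Theorem \ref{T:L}]
Let $(Y(t)-b(t))/a(t)\dto Z$. We may assume that $Z$ is non-degenerate. By Theorem \ref{T:main}, its characteristic function has the form $e^\Lambda$, and \eqref{eq:unif} holds for the responses $X/a(t)$ as $t\to\infty$. By \eqref{eq:unif} and \eqref{eq:Dsmall}, $(Y(t-y)-b(t))/a(t)\dto Z$ for any choice of $y=y(t)\in[0,1]$. The convergence of types theorem gives $a(t-y)/a(t)\to1$ uniformly in $y\in[0,1]$.

Fix $q\in(0,1)$. For large $t$, let $s(t)$ be the first of $t-1,t-2,\ldots$ at which $a$ is at most $qa(t)$. Since $a(t)\to\infty$, the preceding relation shows that $s(t)$ exists, $s(t)\to\infty$ and $a(s(t))/a(t)\to q$. Thus $(Y(s(t))-b(s(t)))/a(t)\dto qZ$. Apply \eqref{eq:unif} at the times $t$ and $s(t)$ and divide. We find that the continuous function $e^{\Lambda(\theta)-\Lambda(q\theta)}$ is a limit of characteristic functions of shifted compound Poisson laws. So it is a characteristic function, and $Z$ is self-decomposable.

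Conversely, let $e^\Lambda$ be the characteristic function of a self-decomposable law. By \cite[Theorem 16.1]{Sat99}, there is a c\`adl\`ag process $A$ with independent increments and $\E e^{\ii\theta A(s)}=e^{\mu\Lambda(s\theta)}$. By \cite[Theorem 17.5]{Sat99}, $\Lambda(\theta)$ is an absolutely convergent integral $\int_0^1\Lambda_0(u\theta)u^{-1}\dd u$, where $\Lambda_0$ is a L\'evy exponent. In particular, $\Lambda$ has locally bounded variation. Take $A$ independent of $\xi$, and put $X(s):=A(s+1)-A(s)$ for $s\geq0$. Then
\[
\E e^{\ii\theta X(s)/t}=e^{\mu f_t(s)},\qquad f_t(s):=\Lambda((s+1)\theta/t)-\Lambda(s\theta/t).
\]
The functions $f_t$ on $[0,t]$ are diffuse, and $If_t(t)\to\Lambda(\theta)$. Hence the array $X/t$ is infinitesimal, and Proposition \ref{P:pois} shows that the characteristic function of $Y(t)/t$ converges to $e^\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
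Let $Q$ be the prescribed law, and let $N(t)$ be the first $k$ with $S_k>t$.

{\sc Case $\mu=\infty$.} By the renewal theorem, $A_n:=n-S_{N(n)-1}\to\infty$ in probability. Since $\Prob\{A_n=x\}\leq\Prob\{\xi>x\}$, the largest atom of $A_n$ tends to $0$. By the quantile transform, there are measurable functions $\Phi_n$ such that the law of $\Phi_n(A_n)$ converges to $Q$. Choose $y_n\to\infty$ with $\Prob\{A_n<y_n\}\to0$, and put $X_n(s):=\Phi_n(s)\ind_{\{y_n\leq s<\xi\}}$. This array is infinitesimal, and $Y_n(n)=\Phi_n(A_n)\ind_{\{A_n\geq y_n\}}$.

{\sc Case $\mu<\infty$.} Choose $\omega_n'\to\infty$ such that $\phi(\omega_n')$ converges to a number of modulus $1$. Suitable differences $\omega_n\to\infty$ of these points satisfy $e^{\ii\omega_n\xi}\to1$ in probability. As $t\to\infty$, the overshoot $S_{N(t)}-t$ converges in distribution to a law with density $\mu^{-1}\Prob\{\xi>y\}$. By the Riemann--Lebesgue lemma, we can choose $t_n$ so large that $\omega_nS_{N(t_n)}\bmod2\pi$ converges in distribution to a uniform variable $\Theta$.

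Let $\Phi$ be continuous and $2\pi$-periodic with $\Phi(0)=0$. For $0\leq s\leq t_n$, put
\[
X_n(s):=\Phi(\omega_n(t_n-s+\xi))-\Phi(\omega_n(t_n-s)).
\]
This array is infinitesimal because $\Phi$ is uniformly continuous, and $Y_n(t_n)=\Phi(\omega_nS_{N(t_n)})\dto\Phi(\Theta)$. The laws of the variables $\Phi(\Theta)$ are weakly dense among all laws on $\R$. A diagonal argument completes the proof.
\end{proof}

\appendix
\section{Appendix: Auxiliary results}

Let $\widehat\T:=\R$ if $\T=\R$, and $\widehat\T:=[-\pi,\pi]$ if $\T=\Z$. For a real function $g$ and a finite $t\geq0$, put $g^t(s):=g(s\wedge t)$ and
\[
\Gamma(y):=\int_\T\big(1\wedge|g^t(s-y)-g^t(s)|^2\big)\dd s,\qquad y\in\T.
\]
For $s>t$ we have $\nabla g^t(s)=0$ unless $\xi>s-t$. Hence
\begin{equation}\label{eq:ext}
\En_t(\nabla g)\leq\E\Gamma(\xi)\leq\En_t(\nabla g)+\mu.
\end{equation}

\begin{Lemma}\label{L:spec}
There is a measure $\sigma$ on $\widehat\T$ such that, for all $y\in\T$, $\Gamma(y)$ lies between two absolute positive multiples of $\int(1-\cos\omega y)\,\sigma(\dd\omega)$.
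\end{Lemma}

\begin{proof}
For $\theta\in[0,1]$, put $f:=e^{\ii\theta g^t}$ and $d_y:=f(\cdot-y)-f$. The functions $d_y$ are bounded and have bounded support. They satisfy $d_y(\cdot-1)-d_y=d_1(\cdot-y)-d_1$. So their Fourier transforms satisfy $\widehat d_y(\omega)=\widehat d_1(\omega)(e^{\ii\omega y}-1)/(e^{\ii\omega}-1)$ almost everywhere. By Plancherel's theorem, $\int_\T|d_y|^2=\int(1-\cos\omega y)\,\sigma_\theta(\dd\omega)$ with a measure $\sigma_\theta$ that does not depend on $y$. Now integrate over $\theta$, and note that $\int_0^1|e^{\ii\theta x}-1|^2\dd\theta$ is comparable to $1\wedge x^2$.
\end{proof}

\begin{Lemma}\label{L:sym}
Let $X$ satisfy {\rm(Ind)}. Then $\En_t(X)\leq C(1+\En_t(X+\nabla g))$ for all $g$ and $t$, where $C$ depends only on $F$ and $d$.
\end{Lemma}

\begin{proof}
We may assume that $d=1$ and $t<\infty$. Let $\xi'$ be a copy of $\xi$ that is independent of $(X,\xi)$. By (Ind), $g(s-\xi)-g(s-\xi')$ is a difference of two random variables, each distributed as $X(s)+\nabla g(s)$. Arguing as for \eqref{eq:ext}, we get
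\[
\E\Gamma(\xi-\xi')\leq4\En_t(X+\nabla g)+2\mu.
\]
We claim that $1-\re\phi\leq C(1-|\phi|^2)$ on $\widehat\T$. Outside a neighborhood of $0$, our assumptions on $F$ ensure that $1-|\phi|^2$ is bounded away from $0$. Near $0$ it is at least a positive multiple of $\omega^2$, since $\xi$ is non-degenerate. Choose $y$ with $\Prob\{\xi'\leq y\}\geq1/2$, and integrate the inequality
\[
1-\cos\omega\xi\leq2(1-\cos\omega(\xi-\xi'))+\omega^2\xi'^2
\]
over $\{\xi'\leq y\}$. This gives $\frac12(1-\re\phi(\omega))\leq2(1-|\phi(\omega)|^2)+\omega^2y^2$, and the claim follows.

By Lemma \ref{L:spec}, $\E\Gamma(\xi)\leq C\,\E\Gamma(\xi-\xi')$. It remains to use \eqref{eq:ext} and $\En_t(X)\leq2\En_t(X+\nabla g)+2\En_t(\nabla g)$.
\end{proof}

The last lemma shows that, under (F), the small increments of a slowly changing function control the first moment of its large increments. The proof is a variant of Kolmogorov's chaining argument.

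\begin{Lemma}\label{L:chain}
Assume {\rm(F)}. There are $\eps_0>0$ and $C$, depending only on $F$, such that every real function $g$ with $|g(s-y)-g(s)|\leq\eps_0(1+y)$ for all $s$ and all $y\geq0$ satisfies
\[
\int_0^t\E\big[|\nabla g(s)|\ind_{\{|\nabla g(s)|>1/2\}}\big]\dd s\leq C(1+\En_t(\nabla g)),\qquad t\geq0.
\]
\end{Lemma}

\begin{proof}
{\sc Step 1.} Put $V(y):=\E[\xi(\xi\wedge y)]=\int_0^y\E[\xi\ind_{\{\xi>z\}}]\dd z$, where this integral is with respect to Lebesgue measure. By (F), there are $\kappa\in(0,1)$ and $y_0\geq1$ such that, for $y\geq y_0$,
\[
y\,\E[\xi\ind_{\{\xi>y\}}]\leq(1-\kappa)V(y),\quad\text{equivalently,}\quad\kappa V(y)\leq\E[\xi^2\ind_{\{\xi\leq y\}}].
\]
Hence $V(y)y^{\kappa-1}$ is nonincreasing on $[y_0,\infty)$, and $\E[\xi\ind_{\{\xi>2^ky\}}]\leq2^{-k\kappa}V(y)/y$ for $k\geq0$. Put $p:=1+\kappa/2$. Summing over dyadic ranges, we obtain
\[
\E[\xi^p\ind_{\{\xi>y\}}]\leq Cy^{p-2}\,\E[\xi^2\ind_{\{\xi\leq y\}}],\qquad y\geq y_0.
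\]
In particular, $\E\xi^p<\infty$. For $|\omega|\leq1/y_0$ it follows that
\[
\E[(\omega\xi)^2\wedge|\omega\xi|^p]\leq C\omega^2\,\E[\xi^2\ind_{\{\xi\leq1/|\omega|\}}]\leq C(1-\re\phi(\omega)).
\]
On the rest of $\widehat\T$, $1-\re\phi$ is bounded away from $0$.

Since $1<p<2$, summing geometric series shows that
\[
\sum_{j\geq0:\,2^j<2\xi}(\xi/2^j)^p(1-\cos2^j\omega)\leq C\big(\xi^p\wedge(\omega\xi)^2\wedge|\omega\xi|^p\big).
\]
So the expectation of this sum is at most $C(1-\re\phi(\omega))$ on all of $\widehat\T$. By Lemma \ref{L:spec},
\begin{equation}\label{eq:scales}
\E\sum_{j\geq0:\,2^j<2\xi}(\xi/2^j)^p\,\Gamma(2^j)\leq C\,\E\Gamma(\xi).
\end{equation}

{\sc Step 2.} Put $q:=2^{-(p-1)/2}$, $c_0:=(1-q)/8$ and $\eps_0:=c_0/2$. Replace $g$ by $g^t$, which satisfies the same hypothesis. Fix $s$ and an integer $n\geq0$, and consider the closed dyadic subintervals of $[s-2^n,s]$ with lengths $2^j$, $0\leq j\leq n$. Let $\Delta_J$ be the increment of $g$ between the endpoints of $J$. Call $J$ \emph{calm} if $|\Delta_{J'}|\leq c_0q^k$ for all $k\geq0$ and all dyadic $J'\subseteq J$ that are $k$ generations below $J$.

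Intervals of length $1$ are calm. On a calm interval, $g$ differs from its value at the right endpoint by at most $c_0\sum_kq^k+2\eps_0\leq1/4$, by binary expansion. So its oscillation there is at most $1/2$.

Suppose that $0\leq y\leq2^n$ and $|g(s-y)-g(s)|>1/2$. Then $[s-2^n,s]$ is not calm. The maximal calm intervals cover it, and each has a parent that is not calm. Therefore $|g(s-y)-g(s)|$ is at most the number of intervals that are not calm. Each such interval contains a $J'$, say $k$ generations below it, with $1\leq c_0^{-2}q^{-2k}(1\wedge\Delta_{J'}^2)$. Summing over the ancestors of each $J'$, we find
\[
|g(s-y)-g(s)|\ind_{\{|g(s-y)-g(s)|>1/2\}}\leq C\sum_{j=0}^n2^{(p-1)(n-j)}\sum_{|J'|=2^j}(1\wedge\Delta_{J'}^2).
\]
The inner sum has $2^{n-j}$ terms, and each integrates over $s\in\T$ to $\Gamma(2^j)$. Hence the integral of the left-hand side is at most $C\sum_{j=0}^n2^{p(n-j)}\Gamma(2^j)$.

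If $\xi\leq1$, then $|\nabla g|\leq1/2$. If $\xi>1$, take $y=\xi$ and choose $n$ with $\xi\leq2^n<2\xi$. Taking expectations and using \eqref{eq:scales} and \eqref{eq:ext} completes the proof.
\end{proof}

\end{document}
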